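\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{{\mathbb{F}_q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Qlbar}{{\overline{\mathbb{Q}}_\ell}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{Rank}
\DeclareMathOperator{\dvsr}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
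\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\cond}{Cond}
\DeclareMathOperator{\swan}{Swan}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{Tr}

\begin{document}
\title[Ranks in Artin-Schreier extensions]{Ranks of Jacobians in
Artin-Schreier extensions via an affine surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We simplify the proofs of results of Pries and Ulmer on abelian varieties
over Artin-Schreier extensions of function fields. The main point is a new
proof of their Mordell-Weil rank formula, in its full generality. It
consists of computing the index of one linear map in two ways, and it uses
neither resolution of singularities nor the Shioda-Tate formula. We also
derive their lower bound for analytic ranks from the degeneracy of
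alternating forms in odd dimension. That bound needs a ramification
hypothesis which is implicit in the original proof, and we give a
counterexample to the statement without it.\\
MSC2020: Primary 11G10, 11G40; Secondary 14C22, 14G05
\end{abstract}

\maketitle

\section{Introduction}
Let $f$ and $g$ be non-constant rational functions on curves $\CC$ and
$\DD$ over a field $k$ of characteristic $p$, with all poles of order prime
to $p$. The equation $f(x)-g(y)=t$ defines a curve $X$ over $k(t)$. We are
interested in the rank of its Jacobian $J_X$ over the fields $K_q=k(u)$,
where $u^q-u=t$ and $q$ is a power of $p$.

For Kummer towers, Ulmer produced large analytic ranks in \cite{Ulmer07},
Berger proved the Birch and Swinnerton-Dyer (BSD) conjecture for the
Jacobians of the curves $f(x)=tg(y)$ in \cite{Berger08}, and Ulmer computed
their ranks in \cite{Ulmer13}. In \cite{PU}, Pries and Ulmer obtained
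Artin-Schreier analogues of all three results. The last of these
\cite[Thm.~5.2.1]{PU} states that, for $k$ algebraically closed,
\[
\rk\MW(J_X/K_q)=\rk\Hom(J_{\CC_q},J_{\DD_q})^{\Fq}-c_1(q)+c_2 .
\]
Here $\CC_q$ and $\DD_q$ are the curves $z^q-z=f$ and $w^q-w=g$, the term
$c_1(q)$ comes from reducible fibers, and $c_2$ depends only on the pole
orders. Their proof, the only one known to us, resolves the base points of
a pencil by a three-stage algorithm, lifts a wild action of $\Fq$ to the
blow-up, and applies the Shioda-Tate formula to the quotient.

In this paper, we prove the formula (Theorem~\ref{thm:ranks}) by working on
the affine surface $\UU$ with equation $f(x)-g(y)=u^q-u$. The divisor of a
function on $\UU$ can be completed in two ways: by recording the orders of
the function along the boundary of $\CC_q\times\DD_q$, or by recording its
orders at the points at infinity of $X$. The first completion leads to
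homomorphisms of Jacobians, and the second leads to the Mordell-Weil group.
Each adds finitely many coordinates, and the formula follows by counting
them.

The only geometric calculation that remains is the factorization of a
binomial $\xi^a-\eta^b$. In particular, the fiber over $u=\infty$, which
carries all the wild ramification, is never constructed. This removes a
real difficulty, because the quotient surface asserted to be smooth in
\cite{PU} can be singular (Subsection~\ref{ss:singular}).

Several ingredients are borrowed. The description of $\UU$ as a quotient of
a product of curves is \cite[Prop.~3.1.3]{PU}, which is modeled on
\cite{Ulmer13}. Tracking the difference between the ranks of the Picard
group and the unit group when divisors are removed goes back to Tate
\cite{Tate65}. Comparisons of reducible fibers with points at infinity are
classical for polynomials in two variables; see \cite{Kaliman92,Daigle}.
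The divisibility argument in Proposition~\ref{prop:trace} is used by Kahn
in \cite{Kahn}.

The paper is organized as follows. Section~\ref{s:analytic} gives a direct
proof of the analytic rank bound \cite[Thm.~2.7.1]{PU}, under one added
hypothesis without which that theorem is false.
Section~\ref{s:surfaces} introduces $\UU$ and counts the points at infinity
of $X$. For completeness it also proves the BSD conjecture for $J_X$; the
argument for this in \cite{PU} is already short, and we keep it.
Section~\ref{s:rank} proves the rank formula, using only
Subsections~\ref{ss:data} and~\ref{ss:infinity}. Section~\ref{s:examples}
contains two examples which are not needed for the proofs.

\section{Analytic ranks}\label{s:analytic}

\subsection{Notation}
In this section, $k$ is a finite field of odd characteristic $p$ with $r$
elements, and $F=k(\CC)$ for a smooth, projective, geometrically
irreducible curve $\CC$. Fix $\ell\ne p$ and an isomorphism
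$\Qlbar\cong\C$. Let $\rho:G_F\to\GL_n(\Qlbar)$ be continuous, unramified
almost everywhere, and pure of integer weight $w$. We assume that $\rho$ is
symplectic, i.e., that it has a perfect equivariant alternating pairing
with values in $\Qlbar(-w)$. Thus $n$ is even. The first cohomology of an
abelian variety is an example, with $w=1$. The exponent of the conductor at
a place $v$ is written $f_v(\rho)$.

Fix $\nu\ge1$, put $q=r^{2\nu}$ and $k'=\Fq$, and let $f\in F$ have a pole
of order prime to $p$ at some place $v_0$. Define
\[
K_0=F[z]/(z^{r^\nu}+z-f)\quad\text{and}\quad K_1=F[z]/(z^q-z-f).
\]
Taking valuations shows that these are fields, totally ramified at $v_0$.
The element $z^{r^\nu}-z$ of $K_1$ generates a copy of $K_0$.

\subsection{Cohomology}
Let $K$ be $F$, $K_0$, or $K_1$, and let $Y$ be the corresponding curve.
Write $V(K)=H^1(Y\times\kbar,j_*\rho)$ for the cohomology of the middle
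extension of $\rho$, and $\phi$ for the geometric Frobenius divided by
$r^{(w+1)/2}$. Then $V(F)\subset V(K_0)\subset V(K_1)$. We use three
standard facts \cite[V.2, VI.13]{MilneEC}, \cite[3.2.3]{Deligne80}.
\begin{enumerate}
\item[(a)] The order of $L(\rho,\F_{r^m}K,s)$ at $s=(w+1)/2$ is the
multiplicity of $1$ as an eigenvalue of $\phi^m$ on $V(K)$.
\item[(b)] Cup product is a perfect symmetric pairing on $V(K)$, invariant
under $\phi$ and under $\gal(\kbar K/\kbar F)$.
\item[(c)] If an $\ell$-adic representation $\sigma$ of $G_{\kbar F}$ is
unramified almost everywhere and has no invariants or coinvariants, then
\[
\dim H^1(\CC\times\kbar,j_*\sigma)=(2g_\CC-2)\dim\sigma+\deg\cond(\sigma).
\]
\end{enumerate}

\subsection{High ranks}

\begin{thm}\label{thm:analytic}
Let $K$ be $K_0$ or $K_1$, and let $S$ be the set of places of $F$ ramified
in $K$. Assume that
\begin{enumerate}
\item $\rho$ is at worst tamely ramified on $S$;
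\item $\sum_{v\notin S}f_v(\rho)\deg v$ is odd;
\item $K_0/F$ is totally ramified at each place of $S$ where $\rho$ is
ramified.
\end{enumerate}
Then
\[
\ord_{s=\frac{w+1}2}\frac{L(\rho,K,s)}{L(\rho,F,s)}\ge\frac{r^\nu-1}{2\nu}
\quad\text{and}\quad
\ord_{s=\frac{w+1}2}\frac{L(\rho,k'K,s)}{L(\rho,k'F,s)}\ge r^\nu-1 .
\]
\end{thm}

\begin{proof}
By (a), it suffices to find enough vectors in $V(K_0)/V(F)$ fixed by $\phi$
and by $\phi^{2\nu}$. The group $H=\{h\in\kbar\mid h^{r^\nu}=-h\}$ acts by
$z\mapsto z+h$ as the Galois group of $\kbar K_0/\kbar F$. Hence
\[
V(K_0)=V(F)\oplus\bigoplus_{\chi\ne1}V_\chi,\qquad
V_\chi=H^1(\CC\times\kbar,j_*(\rho\otimes\chi)),
\]
where $\chi$ runs over the $r^\nu-1$ non-trivial characters of $H$. By (b),
$V_\chi$ is dual to $V_{\chi^{-1}}$. The map $\phi$ permutes the summands,
and $\phi^\nu V_\chi=V_{\chi^{-1}}$ because $h^{r^\nu}=-h$. Since
$\chi\ne\chi^{-1}$, the orbit of $\chi$ has length dividing $2\nu$ but not
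$\nu$. So its length is $2d$ with $d\mid\nu$, and
$\phi^{\pm d}V_\chi=V_{\chi^{-1}}$.

Each $V_\chi$ has odd dimension. Indeed, $\chi$ has order $p$, so it is
wild wherever it ramifies. At such a point, (1) shows that wild inertia
acts on $\rho\otimes\chi$ by the non-trivial scalar $\chi$. The conductor
exponent there is thus $n(1+\swan\chi)$, which is even. As this occurs over
$v_0$, there are no invariants or coinvariants. At the other points over
$S$, the exponent is zero by (3). Away from $S$, it is that of $\rho$. Now
apply (2) and (c).

The bilinear form $\langle x,(\phi^d-\phi^{-d})y\rangle$ on $V_\chi$ is
alternating, since
$\langle x,\phi^{-d}x\rangle=\langle\phi^dx,x\rangle
=\langle x,\phi^dx\rangle$. The dimension being odd, its radical contains
some $y\neq0$. The vector $(\phi^d-\phi^{-d})y$ lies in $V_{\chi^{-1}}$ and
is orthogonal to $V_\chi$, so it vanishes. Thus $\phi^{2d}y=y$. Each
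character therefore contributes a vector $y$ fixed by $\phi^{2\nu}$, and
each orbit contributes a non-zero vector $y+\phi y+\dots+\phi^{2d-1}y$
fixed by $\phi$. There are at least $(r^\nu-1)/(2\nu)$ orbits.
\end{proof}

\begin{rem}
The last paragraph replaces the analysis of eigenvalues, determinants, and
induced representations in \cite[\S\S2--4]{Ulmer07}, on which \cite{PU}
relies. The pairing $\langle x,\phi^{-d}y\rangle$ is mentioned in
\cite[Rem.~2.6]{Ulmer07}; we use its alternating part.
\end{rem}

\begin{rem}
Hypothesis (3) is automatic when all poles of $f$ have order prime to $p$,
for example when $f=t$. It is absent from \cite[Thm.~2.7.1]{PU}, but the
proof there uses it by taking $S$ to be the ramification set of every
non-trivial $\chi$ \cite[\S2.6]{PU}. Subsection~\ref{ss:counter} shows that
the theorem is false without it. That example has $K=K_1$; we make no claim
about $K=K_0$ when (3) fails.
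\end{rem}

\section{Affine surfaces covered by a product of curves}\label{s:surfaces}

\subsection{Construction of the surfaces}\label{ss:data}
Now let $k$ be any field of characteristic $p>0$, and let $q$ be any power
of $p$. Put $K=k(t)$ and $K_q=k(u)$, with $u^q-u=t$. Fix smooth,
projective, geometrically irreducible curves $\CC$ and $\DD$ over $k$, and
non-constant functions $f$ and $g$ on them whose polar divisors over
$\kbar$ are
\[
\sum_{i=1}^m a_iP_i\quad\text{and}\quad\sum_{j=1}^n b_jQ_j,
\qquad\text{with } p\nmid a_ib_j\text{ for all }i,j.
\]
Let $\CC^\circ$ and $\DD^\circ$ be the complements of the poles. Let
$X^\circ/K$ be the generic fiber of $f-g:\CC^\circ\times\DD^\circ\to\A^1$.
It is integral. It is smooth because $df$ and $dg$ are non-zero, so that
$f-g$ has finitely many critical points. We write $X$ for its regular
projective model, and $X_q^\circ$ and $X_q$ for the base changes to $K_q$.

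The covers $\CC_q\to\CC$ and $\DD_q\to\DD$ defined by $z^q-z=f$ and
$w^q-w=g$ are \'etale away from the poles. They are totally ramified at the
poles, hence geometrically irreducible. Put $\ZZ=\CC_q\times\DD_q$, and let
$\ZZ^\circ$ be the part over $\CC^\circ\times\DD^\circ$. Over $\kbar$, the
boundary $\ZZ\setminus\ZZ^\circ$ consists of $m+n$ irreducible curves. Each
is stable under the diagonal action $(z,w)\mapsto(z+h,w+h)$ of $\Fq$.

Finally, define
\[
\UU=\{(x,y,u)\in\CC^\circ\times\DD^\circ\times\A^1\mid f(x)-g(y)=u^q-u\}.
\]
This surface is \'etale over $\CC^\circ\times\DD^\circ$, hence smooth, and
the generic fiber of $u:\UU\to\A^1$ is $X^\circ_q$. Setting $u=z-w$ gives a
morphism
\begin{equation}\label{eq:torsor}
\pi:\ZZ^\circ\to\UU .
\end{equation}
One recovers $\ZZ^\circ$ from $\UU$ by adjoining a root of $z^q-z=f(x)$.
Thus, over $\kbar$, the map $\pi$ is an \'etale Galois cover with group the
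diagonal $\Fq$. In particular, $\UU$ is geometrically irreducible.

\subsection{Points at infinity}\label{ss:infinity}
Put $e=\sum_{i,j}\gcd(a_i,b_j)$.

\begin{lemma}\label{lemma:infinity}
The curve $X$ is smooth and geometrically irreducible. If $k$ is separably
closed, then $X\setminus X^\circ$ consists of $e$ points, all $K$-rational.
\end{lemma}

\begin{proof}
We may assume that $k$ is separably closed. The poles are then
$k$-rational, their multiplicities being prime to $p$. Put $T=f-t=g$, so
that $K(X)=K(\CC)\otimes_{K(T)}K(\DD)$ and $X\setminus X^\circ$ is the set
of poles of $T$. Fix $(P_i,Q_j)$ and write $a=a_i$, $b=b_j$, and
$c=\gcd(a,b)$. The leading coefficients of $f-t$ and $g$ lie in $k$. By
Hensel's lemma, the completions of $K(\CC)$ at $P_i$ and of $K(\DD)$ at
$Q_j$ have uniformizers $\xi$ and $\eta$ with $\xi^a=1/T=\eta^b$. The
completions of $K(X)$ over $(P_i,Q_j)$ are therefore the factors of
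\[
K((\eta))[\xi]/(\xi^a-\eta^b)=
\prod_{\zeta^c=1}K((\eta))[\xi]/(\xi^{a/c}-\zeta\eta^{b/c}).
\]
Since $a/c$ and $b/c$ are coprime, each of the $c$ factors on the right is
a totally ramified field extension of $K((\eta))$. This proves the second
assertion. The first follows, because a regular curve is smooth at its
rational points, and a smooth connected curve with a rational point is
geometrically irreducible.
\end{proof}

\subsection{The BSD conjecture}
The next statement and its proof by domination are those of
\cite[Thm.~3.1.2]{PU}.

\begin{thm}\label{thm:BSD}
Let $\XX_q\to\P^1_u$ be a smooth projective surface with generic fiber
$X_q$. Then $\XX_q$ is dominated by a product of curves, and $X_q$ is
geometrically irreducible. For finite $k$, the surface $\XX_q$ satisfies
the Tate conjecture and $J_X/K_q$ satisfies the BSD conjecture. The same is
true with $K$ in place of $K_q$.
\end{thm}

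\begin{proof}
The first two claims are \eqref{eq:torsor} and Lemma~\ref{lemma:infinity}.
Over a finite field, the Tate conjecture for divisors holds for products of
curves \cite{Tate66} and descends along dominant rational maps
\cite[Thm.~5.2]{Tate94}. For a fibered surface with smooth, geometrically
irreducible generic fiber, it is equivalent to the equality of the
algebraic and analytic ranks of the Jacobian \cite[6.3.1]{Ulmer14}. This
equality implies the refined BSD conjecture \cite{KT}. Over $K$, use
$\CC\times\DD$ in place of $\ZZ$.
\end{proof}

\section{The rank formula}\label{s:rank}
We keep the notation of Section~\ref{s:surfaces} and take $k$ algebraically
closed. A subscript $\Q$ denotes tensor product with $\Q$. We use the
classical exact sequence
\begin{equation}\label{eq:product}
0\to\Pic\CC_q\oplus\Pic\DD_q\to\Pic\ZZ\to\Hom(J_{\CC_q},J_{\DD_q})\to0
\end{equation}
given by the action of correspondences \cite[Cor.~6.3]{MilneJV}. Its last
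term is finitely generated, and $\Fq$ acts on that term by conjugation.
Divisor classes on $\CC$, $\DD$, $\CC_q$, and $\DD_q$ will always be
represented by divisors avoiding the poles of $f$ and $g$.

\subsection{The constant part of $J_X$}
Let $(B,\tau)$ be the $K_q/k$-trace of $J_X$. Thus $B$ is an abelian
variety over $k$, and $\tau:B_{K_q}\to J_X$ is universal among
homomorphisms from constant abelian varieties. By definition,
$\MW(J_X/K_q)=J_X(K_q)/\tau B(k)$. Since $X$ has a rational point,
$J_X(K_q)=\Pic^0X_q$. The projections $x$ and $y$ of $X_q$ to $\CC_{K_q}$
and $\DD_{K_q}$ give a map
\[
\theta:J_\CC(k)\oplus J_\DD(k)\to\Pic^0X_q,\qquad
(\alpha,\beta)\mapsto x^*\alpha+y^*\beta .
\]

\begin{prop}\label{prop:trace}
The kernel of $\theta$ is torsion, and its image $\Theta$ is $\tau B(k)$.
\end{prop}

\begin{proof}
For $y_0\in\DD^\circ(k)$, the divisor $x_*y^*(y_0)$ is the divisor of zeros
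of $f-t-g(y_0)$, whose class is independent of $y_0$. Hence
$x_*\theta(\alpha,\beta)=(\deg x)\alpha$. Similarly
$y_*\theta(\alpha,\beta)=(\deg y)\beta$, so the kernel is torsion.

The universal property of $\tau$ gives $\Theta\subset\tau B(k)$. For the
converse, put $M=(\Pic X_q)/\Theta$, and let $M_\infty$ be the subgroup
generated by the $e$ points at infinity. Consider the map
$\Div\ZZ\to M/M_\infty$ which restricts to $\ZZ^\circ$, applies $\pi_*$,
and restricts to $X_q^\circ$. It kills principal divisors. It also kills
divisors of degree zero pulled back from $\CC_q$ or $\DD_q$, since $\pi_*$
takes them to divisors of degree zero pulled back from $\CC$ or $\DD$. By
\eqref{eq:product}, its image is finitely generated. This image contains
$q(M/M_\infty)$ because $\pi_*\pi^*=q$. Hence $qM$ is finitely generated,
and so $M$ has no non-zero divisible subgroup. As $B(k)$ is divisible, it
maps to zero in $M$.
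\end{proof}

\subsection{The formula}
For $v\in k$, let $f_v$ be the number of irreducible components of the
curve $f(x)-g(y)=v$ in $\CC^\circ\times\DD^\circ$. Put
\[
c_1(q)=q\sum_{v\in k}(f_v-1)\quad\text{and}\quad c_2=e-m-n+1 .
\]
These are the invariants of \cite{PU}; see Subsection~\ref{ss:compare}.

\begin{thm}\label{thm:ranks}
For every power $q$ of $p$,
\[
\rk\MW(J_X/K_q)=\rk\Hom(J_{\CC_q},J_{\DD_q})^{\Fq}-c_1(q)+c_2 .
\]
\end{thm}

\begin{proof}
For a linear map $d$ with finite-dimensional kernel and cokernel, write
$\ind d=\dim\coker d-\dim\ker d$. Following a map by a surjection with
kernel of finite dimension $N$ does not affect whether the index is
defined, and lowers it by $N$.

Let $L=k(\UU)=K_q(X)=k(\ZZ)^{\Fq}$. Choose a vector space $\Lambda$ of
pairs $(\alpha,\beta)$ of $\Q$-divisors of degree zero, supported on
$\CC^\circ$ and $\DD^\circ$, which maps isomorphically onto
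$(J_\CC(k)\oplus J_\DD(k))_\Q$. Put
$W=(L^\times/k^\times)_\Q\oplus\Lambda$. We compute in two ways the index
of
\[
d:W\to(\Div\UU)_\Q,\qquad
(\varphi,\alpha,\beta)\mapsto\dvsr\varphi+x^*\alpha+y^*\beta .
\]

\emph{The product of curves.} Since $\pi$ is an \'etale Galois cover and
the boundary curves are $\Fq$-stable,
$(\Div\ZZ)^{\Fq}=\Div\UU\oplus\Z^{m+n}$. Appending to $d$ the orders of
$\varphi$ along the boundary curves gives a map
$d_\ZZ:W\to(\Div\ZZ)^{\Fq}_\Q$, and
\[
\ind d=\ind d_\ZZ-(m+n).
\]
Taking $\Fq$-invariants is exact on $\Q$-vector spaces, so we have an exact
sequence
\[
0\to(L^\times/k^\times)_\Q\to(\Div\ZZ)_\Q^{\Fq}\to(\Pic\ZZ)_\Q^{\Fq}\to0 .
\]
For the same reason, $(\Pic\CC_q)^{\Fq}_\Q=(\Pic\CC)_\Q$, and likewise for
$\DD$. Put $h=\rk\Hom(J_{\CC_q},J_{\DD_q})^{\Fq}$. By \eqref{eq:product},
$\Lambda$ embeds in $(\Pic\ZZ)_\Q^{\Fq}$ with codimension $h+2$, where the
$2$ comes from the degrees on $\CC$ and $\DD$. Thus $d_\ZZ$ is injective
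with cokernel of dimension $h+2$. So the index of $d$ is defined, and
\begin{equation}\label{eq:first}
\ind d=h+2-m-n .
\end{equation}

\emph{The generic fiber.} We have $\Div\UU=\Div X_q^\circ\oplus R$, where
$R$ is the free abelian group on the components of the closed fibers of
$u:\UU\to\A^1$. Appending to $d$ the orders of $\varphi$ at the $e$ points
at infinity (Lemma~\ref{lemma:infinity}) gives a map
$d_X:W\to(\Div X_q\oplus R)_\Q$, and
\[
\ind d=\ind d_X-e .
\]
The first component $W\to(\Div X_q)_\Q$ of $d_X$ has cokernel
$((\Pic X_q)/\Theta)_\Q$. By Proposition~\ref{prop:trace}, an element of
its kernel has $(\alpha,\beta)=0$, so the kernel is
$(K_q^\times/k^\times)_\Q$. This gives an exact sequence
\[
0\to\ker d_X\to(K_q^\times/k^\times)_\Q\to R_\Q\to\coker d_X
\to((\Pic X_q)/\Theta)_\Q\to0 .
\]
The functions $u-c$ with $c\in k$ are a basis of
$(K_q^\times/k^\times)_\Q$. The image of $u-c$ in $R_\Q$ is the fiber over
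$c$, which is the non-empty curve $f(x)-g(y)=c^q-c$. So the map to $R_\Q$
is injective, and its cokernel has dimension
$\sum_c(f_{c^q-c}-1)=c_1(q)$. By Proposition~\ref{prop:trace} again, the
last term of the sequence has dimension $1+\rk\MW(J_X/K_q)$. Therefore
\begin{equation}\label{eq:second}
\ind d=c_1(q)+1+\rk\MW(J_X/K_q)-e .
\end{equation}
Equating \eqref{eq:first} and \eqref{eq:second} proves the theorem.
\end{proof}

\begin{rem}
With $\ZZ=\CC\times\DD$, $\UU=\ZZ^\circ$, $u=t$, and the trivial group, the
same proof gives $\rk\MW(J_X/K)=\rk\Hom(J_\CC,J_\DD)-c_1(1)+c_2$.
\end{rem}

\subsection{Comparison of definitions}\label{ss:compare}
In \cite{PU}, $f_v$ counts the components of the fiber over $v$ of
$\XX\to\P^1_t$, where $\XX$ is obtained from $\CC\times\DD$ by blowing up
points of indeterminacy of $t=f-g$ until none remain. The boundary curves
of $\CC\times\DD$ lie over $t=\infty$. So the two definitions agree
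provided that no exceptional curve lies in a finite fiber. This can be seen
without computing $\XX$.

The blow-ups over $(P_i,Q_j)$ depend only on the completed local ring
$k[[\xi,\eta]]$ and on $t$, and they are the same for $t+c$ as for $t$ when
$c\in k$. Choose the coordinates so that $t=\xi^{-a}-\eta^{-b}$. The
automorphism $\xi\mapsto\xi(1+c\xi^a)^{-1/a}$ takes $t$ to $t+c$, so it
lifts through the blow-ups and permutes the exceptional curves. Hence the
finite set of $v\in k$ whose fiber contains one of these curves is stable
under all translations. It is therefore empty.

\section{Examples---Wild ramification}\label{s:examples}

\subsection{A singular quotient}\label{ss:singular}
Let $p>2$ and $f=g=(x-1)(x-a)/x$ with $a\ne0$, as in \cite[\S6.4]{PU}. Then
$X$ is the elliptic curve $y^2-txy=x^3-2ax^2+a^2x$, whose $j$-invariant has
a pole of order $8$ at $t=\infty$. Every smooth projective model over
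$\P^1_u$ thus has at least $8q$ components over $u=\infty$. The quotient
surface in the proof of \cite[Thm.~5.2.1]{PU} has only $8$, namely four
boundary curves and four exceptional curves, so it is singular.
Theorem~\ref{thm:ranks} shows that the formula is nevertheless correct.

\subsection{A partially ramified extension}\label{ss:counter}
We show that hypothesis (3) cannot be dropped from
Theorem~\ref{thm:analytic}. Take $F=\F_3(t)$, $\nu=1$, and $K=K_1$, with
\[
f=1+t+t^{-1}+t^{-3}.
\]
Let $\rho$ come from the Legendre curve $y^2=x(x-1)(x-t)$. It is tame
everywhere, with conductor $(0)+(1)+2(\infty)$. Since $S=\{0,\infty\}$,
hypotheses (1) and (2) hold. We claim that $L(\rho,K,s)/L(\rho,F,s)$ does
not vanish at $s=1$.

This quotient has one factor $L_\beta(|\kappa|^{-s})$ for each Frobenius
orbit of elements $\beta\in\F_9^\times$. Here $\kappa=\F_3(\beta)$, and
$L_\beta(T)\in\Z[\zeta_3][T]$ is the $L$-function of $\rho\otimes\chi$ over
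$\kappa(t)$, where $\chi$ is the Artin-Schreier character of $\beta f$. Up
to Artin-Schreier equivalence, $\beta f$ equals $\beta+\beta t+b/t$ with
$b=\beta+\beta^3\in\F_3$. Write $\psi(c)=\zeta_3^{\tr_{\kappa/\F_3}c}$ and
$\F_9=\F_3(i)$, where $i^2=-1$.

Suppose that $\beta\neq\pm i$. Then $\zeta=\psi(\beta)$ is not $1$, and
$\beta b$ is a non-square in $\kappa$. The $L$-function of $\chi$ is
\[
L(\chi,T)=1+\zeta\Big(\sum_{t\in\kappa^\times}\psi(\beta t+b/t)\Big)T
+\zeta^2|\kappa|T^2 .
\]
The involution $t\mapsto b/(\beta t)$ has no fixed point, so the
Kloosterman sum is divisible by $2$, and
$L(\chi,T)\equiv(1-\zeta T)^2\pmod2$. The Legendre curve has rational
$2$-torsion. Hence, modulo $2$, the Euler factors of $L_\beta$ are the
squares of those of $L(\chi,T)$, except at $t=1$, where both are
$(1-\zeta T)^{-1}$. It follows that $L_\beta(T)\equiv(1-\zeta T)^5\pmod2$,
and so $L_\beta(1/|\kappa|)\ne0$.

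Suppose that $\beta=i$. Then $b=0$, so $\chi$ is unramified at $0$, and
$L_\beta$ has degree $1+1+4-4=2$. If $\lambda$ is the quadratic character
of $\F_9$, the coefficient of $T$ is
\[
-\sum_{x,t\in\F_9}\lambda\big(x(x-1)(x-t)\big)\psi(it)
=\pm3\sum_{x\in\F_9}\lambda\big(x(x-1)\big)\psi(ix),
\]
where $\pm3$ is a Gauss sum. The last sum is congruent to $-1$ modulo
$1-\zeta_3$, so the coefficient is not divisible by $9$. Since $\chi^{-1}$
is the Frobenius conjugate of $\chi$, the two inverse roots of $L_\beta$
are permuted by $\gamma\mapsto81/\gamma$. If one were $9$, the other would
be $\pm9$ and their sum would be divisible by $9$. Thus
$L_\beta(1/9)\ne0$, which proves the claim.

\end{document}
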